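\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esslim}{ess\,lim}

\title[Signed measure-valued solutions: a short proof]
{A short proof of well-posedness for signed measure-valued solutions
of conservation laws with bounded flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bertsch, Smarrazzo, Terracina and Tesei:
a one-dimensional scalar conservation law with bounded Lipschitz flux, whose
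initial measure has a singular part made of finitely many signed Dirac masses,
has exactly one entropy solution which obeys their compatibility condition.
The only result on conservation laws that we quote is the existence of
Kru\v zkov solutions on the real line.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the initial value problem
\begin{equation*}
\begin{cases}
u_t+[H(u)]_x=0 &\text{in } S:=\R\times(0,T)\\
u=u_0 &\text{in } \R\times\{0\}
\end{cases}\tag{$CL$}
\end{equation*}
for a bounded Lipschitz flux,
\begin{equation*}
H\in W^{1,\infty}(\R),\qquad H(0)=0,\tag{$A_0$}
\end{equation*}
and a signed Radon measure $u_0$ of the form
\begin{equation*}
u_0=u_{0r}+\sum_{j=1}^p c_j\delta_{x_j},\qquad
u_{0r}\in L^1_{loc}(\R),\quad x_1<\dots<x_p,\quad c_j\ne0.\tag{$A_1$}
\end{equation*}
We write $F:=\{x_1,\dots,x_p\}$ and $F_\pm:=\{x_j\,|\,\pm c_j>0\}$.

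For such data the entropy inequalities do not single out a solution
(\cite{DS,BSTT1}). Bertsch, Smarrazzo, Terracina and Tesei found the missing
requirement, a \emph{compatibility condition} at the points which carry a Dirac
mass. They proved that it makes $(CL)$ well posed, first for nonnegative data
and smooth flux \cite{BSTT2}, then under $(A_0)$-$(A_1)$ \cite{BSTT3}. Our
purpose is to give a simpler proof of the latter result
(Theorem~\ref{main} below).

We keep the plan of \cite{BSTT2,BSTT3}. As long as no mass has disappeared, the
regular part of $u$ solves in each component of $\R\setminus F$ a singular
Dirichlet problem $(D)$, with boundary value $\pm\infty$ on $F_\pm$; when a mass
disappears, one starts again. In \cite{BSTT2} problem $(D)$ is handled by Otto's
theory \cite{O}. In \cite{BSTT3} it is reached as a monotone limit of Dirichlet
problems with finite boundary values, which rest on parabolic approximation, $BV$
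estimates up to the boundary and a comparison theorem from \cite{BLN,Te}.
Continuity in time is derived from \cite{BSTT1}, and the pieces are joined by
constructing and estimating weak traces of the flux. The later paper
\cite{BSTT4} refers back to this proof. (We have not consulted the sequel
\cite{BSTT5}, which deals with a more general setting.)

These tools can be replaced by the following three observations.

\smallskip
\noindent$(i)$ \emph{An infinite boundary value can be produced by the initial
data.} To impose the value $+\infty$ at the endpoint of $(a,\infty)$, solve the
Cauchy problem with initial value $n$ on $(-\infty,a)$. The solutions increase
with $n$. Since $H$ is bounded, the mass crossing any point in unit time is
bounded independently of $n$. Hence the solutions converge in $L^1_{loc}$,
uniformly in time, to the right of $a$, and tend to $+\infty$ to the left. The
entropy $[u-k]_-$ therefore disappears on the left, and its inequality on the
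whole line becomes the boundary condition (Section~\ref{exid}).

\smallskip
\noindent$(ii)$ \emph{The compatibility condition says that one of the two
inequalities for $[u-k]_\pm$ holds up to the boundary.} Kru\v zkov's doubling of
variables with a one-sided kernel then produces no boundary terms
(Section~\ref{unid}).

\smallskip
\noindent$(iii)$ \emph{For a weak solution these two inequalities are
equivalent.} Near a Dirac mass we may thus check the one in which the mass does
not appear, and this is the one provided by $(ii)$. The masses themselves are read
off from the equation (Section~\ref{cleu}).

\smallskip
Several ingredients have precedents. Testing the inequalities for $[u-k]_\pm$ up
to the boundary, and doubling variables with one-sided kernels, are known devices
for Dirichlet problems with finite data; see Carrillo \cite{C} and Vovelle
\cite{V}. Boundary values are viewed as exterior states in \cite{DL} and, for
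Riemann data with a Dirac mass, in \cite[Section 1.2]{BSTT2}. Initial data equal
to $+\infty$ on a set occur in the theory of fast diffusion \cite{CV}. The
argument of Section~\ref{mono} comes from \cite{BSTT3}, and formula \eqref{ubar}
is the differentiated form of the relation with Hamilton-Jacobi equations studied
in \cite{BSTT4}. Apart from Theorem~\ref{kru}, everything we need about
conservation laws is proved below.

\section{Preliminaries}\label{preli}

Set $M:=\|H\|_\infty$ and $L:=\|H'\|_\infty$. For $r,k\in\R$ let
$[r]_\pm:=\max\{\pm r,0\}$, $\sgn_\pm(r):=\pm\chi_{\{\pm r>0\}}$ and
\[
q_\pm(r,k):=\sgn_\pm(r-k)\,[H(r)-H(k)].
\]
Thus $q_++q_-$ is Kru\v zkov's entropy flux, while $q_+-q_-=H(r)-H(k)$. Since
\begin{equation}\label{swap}
q_+(r,k)=q_-(k,r)=H(\max\{r,k\})-H(k),
\end{equation}
the functions $q_\pm$ are Lipschitz continuous in $\R^2$, and
\begin{equation}\label{qb}
|q_\pm(r,k)|\le 2M,\qquad |q_\pm(r,k)|\le L\,[r-k]_\pm.
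\end{equation}

Let $\M(\R)$ be the space of signed Radon measures on $\R$, not necessarily
finite. For $\mu\in\M(\R)$ we write $\mu=\mu_r+\mu_s^+-\mu_s^-$, where
$\mu_r\in L^1_{loc}(\R)$ is the density of the absolutely continuous part and
$\mu_s^\pm$ are the positive and negative parts of the singular part $\mu_s$. The
notation $u\in C([0,T];\M(\R))$ means that $t\mapsto u(t)$ is continuous in total
variation on every compact set. In that case $u_r\in C([0,T];L^1_{loc}(\R))$ and
$u_s^\pm\in C([0,T];\M(\R))$, since $\mu\mapsto\mu_r$ and $\mu\mapsto\mu_s^\pm$ do
not increase distances in total variation. For an open interval $I$, the space
$L^1_{loc}(\overline I)$ consists of the functions which are integrable on all
bounded subintervals of $I$.

We shall use the classical existence theorem of Kru\v zkov \cite{K}; for fluxes
which are only Lipschitz continuous see \cite[Chapter 6]{B}.

\begin{theorem}\label{kru}
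Let $H$ be Lipschitz continuous and let $w_0\in BV(\R)$ have compact support.
Then there is $w\in C([0,T];L^1(\R))$ such that $w(0)=w_0$ and, for all $k\in\R$,
\[
w_t+[H(w)]_x=0,\qquad \big([w-k]_\pm\big)_t+[q_\pm(w,k)]_x\le0
\qquad\text{in }\mathcal D'(S).
\]
\end{theorem}

\noindent(The two inequalities follow from the usual one for $|w-k|$ by adding
and subtracting the equation.)

\section{Results}\label{resu}

Assumptions $(A_0)$-$(A_1)$ are in force from now on. The definitions in this
section are those of \cite{BSTT3}, written for the class $C([0,T];\M(\R))$ in
which well-posedness is asserted there.

\begin{definition}\label{enso}
We call $u\in C([0,T];\M(\R))$ an \emph{entropy solution} of $(CL)$ if, for every
$\zeta\in C^1([0,T];C^1_c(\R))$ with $\zeta(\cdot,T)=0$,
\[
\int_0^T\langle u(t),\zeta_t(\cdot,t)\rangle\,dt+\iint_S H(u_r)\zeta_x\,dxdt
=-\langle u_0,\zeta(\cdot,0)\rangle
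\]
and, if moreover $\zeta\ge0$, for every $k\in\R$
\begin{multline*}
\int_0^T\big\langle |u_r(t)-k|+|u_s(t)|,\zeta_t(\cdot,t)\big\rangle\,dt
+\iint_S (q_++q_-)(u_r,k)\,\zeta_x\,dxdt\\
\ge-\big\langle |u_{0r}-k|+|u_{0s}|,\zeta(\cdot,0)\big\rangle.
\end{multline*}
\end{definition}

\begin{remark}\label{same}
Consider the following relations in $\mathcal D'(S)$:
\begin{gather}
u_t+[H(u_r)]_x=0,\label{eq}\\
\big([u_r-k]_\pm+u_s^\pm\big)_t+[q_\pm(u_r,k)]_x\le0\qquad(k\in\R).\label{ineq}
\end{gather}
The two left-hand sides of \eqref{ineq} differ by the left-hand side of
\eqref{eq}. So \emph{if \eqref{eq} holds, they are the same distribution}. Their
sum is the expression tested in the inequality of Definition~\ref{enso}. Since
$u$ is continuous in time, it follows that $u$ is an entropy solution if and only
if $u(0)=u_0$ and \eqref{eq}-\eqref{ineq} hold.
\end{remark}

\begin{lem}\label{recl}
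If $u$ is an entropy solution of $(CL)$, then
$u_s(t)=\sum_{j=1}^pC_j(t)\delta_{x_j}$ for all $t\in[0,T]$, where each $C_j/c_j$
is continuous, nonnegative, nonincreasing and equal to $1$ at $t=0$.
\end{lem}

Let $t_j:=\sup\{t\in[0,T]\,|\,C_j(t)\ne0\}>0$. By the lemma, $C_j$ has the sign of
$c_j$ in $[0,t_j)$ and, if $t_j<T$, vanishes in $[t_j,T]$.

\begin{definition}\label{coco}
An entropy solution $u$ satisfies the \emph{compatibility condition} at
$x_j\in F_\mp$ if, for all $k\in\R$ and all nonnegative $\beta\in C^1_c(0,t_j)$,
\begin{equation}\label{comp}
\esslim_{x\to x_j^+}\int_0^{t_j}\!q_\pm(u_r(x,t),k)\beta(t)\,dt\ \le\ 0\ \le\
\esslim_{x\to x_j^-}\int_0^{t_j}\!q_\pm(u_r(x,t),k)\beta(t)\,dt.
\end{equation}
\end{definition}

Thus $q_-$ is used at positive masses and $q_+$ at negative ones. The limits exist
for every entropy solution, by Lemmas \ref{recl} and \ref{bdry}.

\begin{theorem}[\cite{BSTT3}]\label{main}
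Under assumptions $(A_0)$-$(A_1)$, problem $(CL)$ has exactly one entropy solution
$u\in C([0,T];\M(\R))$ which satisfies the compatibility condition at every
$x_j\in F$.
\end{theorem}

\section{Monotonicity of $u_s$}\label{mono}

\begin{proof}[Proof of Lemma \ref{recl}]
As $k\to\pm\infty$ we have $[u_r-k]_\pm\to0$ in $L^1_{loc}(S)$, hence also
$q_\pm(u_r,k)\to0$ by \eqref{qb}. So \eqref{ineq} gives $(u_s^\pm)_t\le0$ in
$\mathcal D'(S)$. By continuity in time,
\[
0\le u_s^\pm(t')\le u_s^\pm(t)\le u_{0s}^\pm=\sum_{x_j\in F_\pm}|c_j|\,\delta_{x_j}
\qquad\text{for }0\le t\le t'\le T,
\]
and the lemma follows.
\end{proof}

\section{Problem $(D)$: comparison and uniqueness}\label{unid}

Let $I=(a,b)$ with $-\infty\le a<b\le\infty$, and let the finite endpoints of $I$,
if any, be divided into two disjoint sets $\partial_+I$ and $\partial_-I$. Given
$w_0\in L^1_{loc}(\overline I)$, consider
\begin{equation*}
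\begin{cases}
w_t+[H(w)]_x=0&\text{in }Q:=I\times(0,T)\\
w=\pm\infty&\text{in }\partial_\pm I\times(0,T)\\
w=w_0&\text{in }I\times\{0\}.
\end{cases}\tag{$D$}
\end{equation*}
We express the boundary conditions through the choice of test functions. Set
\[
\T_\pm(I):=\big\{\zeta\in C^1_c\big((\R\setminus\partial_\pm I)\times(0,T)\big)
\ \big|\ \zeta\ge0\big\}.
\]
Note that the functions in $\T_-(I)$ need not vanish on $\partial_+I$, nor those
in $\T_+(I)$ on $\partial_-I$.

\begin{definition}\label{defD}
A \emph{solution} of $(D)$ is a function $w\in C([0,T];L^1_{loc}(\overline I))$
such that $w(0)=w_0$, $w_t+[H(w)]_x=0$ in $\mathcal D'(Q)$ and, for both signs,
\begin{equation}\label{ED}
\iint_Q\big\{[w-k]_\pm\zeta_t+q_\pm(w,k)\zeta_x\big\}\,dxdt\ge0
\qquad\text{for all }k\in\R,\ \zeta\in\T_\pm(I).
\end{equation}
\end{definition}

\begin{remark}\label{sym}
Two changes of variables preserve $(A_0)$ and Definition~\ref{defD}. The first is
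$x\mapsto-x$, with new flux $-H$; it exchanges left and right endpoints. The
second is $w\mapsto-w$, with new flux $r\mapsto-H(-r)$; it exchanges $\partial_+I$
with $\partial_-I$, and the two inequalities in \eqref{ED}.
\end{remark}

The next lemma relates \eqref{ED} to the compatibility condition.

\begin{lem}\label{bdry}
Fix $w\in C([0,T];L^1_{loc}(\overline I))$, $k\in\R$ and one of the signs $\pm$.
Denote by $\E(\zeta)$ the integral in \eqref{ED}, and suppose that $\E(\zeta)\ge0$
for all nonnegative $\zeta\in C^1_c(Q)$. For nonnegative $\beta\in C^1_c(0,T)$ set
\[
G_\beta(x):=\int_0^Tq_\pm(w(x,t),k)\,\beta(t)\,dt.
\]
If $a$ is finite, then $G_\beta(a^+):=\esslim_{x\to a^+}G_\beta(x)$ exists, and the
following are equivalent:
\begin{itemize}
\item[$(i)$] $G_\beta(a^+)\le0$ for all such $\beta$;
\item[$(ii)$] $\E(\zeta)\ge0$ for all nonnegative
$\zeta\in C^1_c((-\infty,b)\times(0,T))$.
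\end{itemize}
The same holds at $b$, if finite, with $G_\beta(b^-)\ge0$ in $(i)$ and
$(a,\infty)$ in $(ii)$.
\end{lem}

\begin{proof}
By symmetry we only consider $a$. Test functions $\alpha(x)\beta(t)$ show that
\[
G_\beta'\le g:=\int_0^T[w(\cdot,t)-k]_\pm\,\beta'(t)\,dt\quad\text{in }\mathcal D'(I),
\qquad g\in L^1_{loc}(\overline I).
\]
So $G_\beta(x)-\int_a^xg$ agrees a.e.\ with a nonincreasing function. As $G_\beta$
is bounded, $G_\beta(a^+)$ exists and is finite.

Let $\theta_h(x)$ be smooth and nondecreasing, equal to $0$ for $x\le a+h$ and to
$1$ for $x\ge a+2h$. Take $\zeta$ as in $(ii)$ and $\beta:=\zeta(a,\cdot)$; every
$\beta$ arises in this way. Since $q_\pm$ is bounded and $\zeta=\beta+O(h)$ where
$\theta_h'\ne0$, the term of $\E(\theta_h\zeta)$ which contains $\theta_h'$ equals
$\int_I\theta_h'G_\beta\,dx+O(h)$. Hence
\[
\lim_{h\to0^+}\E(\theta_h\zeta)=\E(\zeta)+G_\beta(a^+).
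\]
The left-hand side is nonnegative, so $(i)$ implies $(ii)$. Conversely, $(ii)$
gives $-G_\beta(a^+)=\lim_{h\to0^+}\E((1-\theta_h)\zeta)\ge0$.
\end{proof}

\begin{remark}\label{dict}
By the lemma and a partition of unity in $x$, \eqref{ED} is equivalent to the same
inequalities for nonnegative $\zeta\in C^1_c(Q)$, together with the conditions
$G_\beta(a^+)\le0$, $G_\beta(b^-)\ge0$ at the finite endpoints, written with $q_-$
on $\partial_+I$ and with $q_+$ on $\partial_-I$. These conditions are the
inequalities of \eqref{comp}.
\end{remark}

\begin{theorem}\label{cmp}
Let $v,w$ solve $(D)$ with the same sets $\partial_\pm I$ and with initial data
$v_0,w_0$. Let $R>0$ and $R':=R+LT+1$. Then for all $t\in[0,T]$
\begin{equation}\label{contr}
\int_{I\cap(-R,R)}[v(t)-w(t)]_+\,dx\le\int_{I\cap(-R',R')}[v_0-w_0]_+\,dx.
\end{equation}
In particular, $v_0\le w_0$ implies $v\le w$, and $(D)$ has at most one solution.
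\end{theorem}

\begin{proof}
We claim that for \emph{every} nonnegative $\zeta\in C^1_c(S)$
\begin{equation}\label{kato}
\iint_Q\big\{[v-w]_+\zeta_t+q_+(v,w)\zeta_x\big\}\,dxdt\ge0.
\end{equation}
By a partition of unity we may suppose that $\supp\zeta$ lies in $\{x<b\}$ or in
$\{x>a\}$, and by Remark~\ref{sym} that it lies in $\{x<b\}$. We may also suppose
that $a\notin\partial_-I$; otherwise we pass to the pair $(-w,-v)$ and the flux
$-H(-r)$, which leaves \eqref{kato} unchanged.

Let $\rho_\ep\ge0$ be smooth, with integral $1$ and compact support in $(0,\ep)^2$,
and set
\[
\psi(x,t,y,s):=\zeta(x,t)\,\rho_\ep(x-y,t-s).
\]
On the support of $\psi$ we have $y<x<b$ and, for small $\ep$, $0<s<t<T$. Thus for
$(y,s)\in Q$ the function $\psi(\cdot,\cdot,y,s)$ belongs to $C^1_c(Q)$, and we use
it in \eqref{ED} for $v$, with the sign $+$ and $k=w(y,s)$. For $(x,t)\in Q$ the
function $\psi(x,t,\cdot,\cdot)$ belongs to $\T_-(I)$, because
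$a\notin\partial_-I$, and we use it in \eqref{ED} for $w$, with the sign $-$ and
$k=v(x,t)$. Integrate each inequality over $Q$ in the remaining variables and add.
By \eqref{swap} the terms with derivatives of $\rho_\ep$ cancel, and we get
\begin{multline*}
\iint_Q\iint_Q\big\{[v(x,t)-w(y,s)]_+\zeta_t(x,t)
+q_+(v(x,t),w(y,s))\,\zeta_x(x,t)\big\}\\
\times\rho_\ep(x-y,t-s)\,dyds\,dxdt\ge0.
\end{multline*}
The expression in braces is Lipschitz continuous in $w(y,s)$. By the continuity of
translations in $L^1_{loc}(\R^2)$, applied to $w$ extended by zero, replacing
$w(y,s)$ by $w(x,t)$ changes the integral by $o(1)$ as $\ep\to0$. Moreover
$\iint_Q\rho_\ep(x-y,t-s)\,dyds$ lies in $[0,1]$ and tends to $1$ for each
$(x,t)\in Q$. This proves \eqref{kato}.

Now let $\varphi$ be smooth and nonincreasing, equal to $1$ in $(-\infty,R+LT]$ and
to $0$ in $[R',\infty)$. Choose $\zeta=\beta(t)\varphi(|x|+Lt)$ in \eqref{kato},
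with $0\le\beta\in C^1_c(0,T)$. By \eqref{qb} the terms containing $\varphi'$ have
a nonpositive sum. Hence the continuous function
$t\mapsto\int_I[v(t)-w(t)]_+\,\varphi(|x|+Lt)\,dx$ is nonincreasing, and
\eqref{contr} follows.
\end{proof}

\section{Problem $(D)$: existence}\label{exid}

\begin{theorem}\label{ecs}
Problem $(D)$ has a solution for every $I$, every choice of $\partial_\pm I$ and
every $w_0\in L^1_{loc}(\overline I)$.
\end{theorem}

\begin{proof}
We use induction on the number of finite endpoints of $I$, for all fluxes
satisfying $(A_0)$ at once. If $I=\R$, approximate $w_0$ in $L^1_{loc}(\R)$ by $BV$
functions with compact support. By \eqref{contr} the solutions given by
Theorem~\ref{kru} form a Cauchy sequence in $C([0,T];L^1_{loc}(\R))$. The limit
solves $(D)$, since all nonlinearities in Definition~\ref{defD} are Lipschitz
continuous.

If $I$ has a finite endpoint, by Remark~\ref{sym} we may suppose that
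$a\in\partial_+I$. Let $I':=(-\infty,b)$, where $b$, if finite, keeps its sign. By
the induction hypothesis there is a solution $w_n$ of $(D)$ on $I'$ with
\[
w_n(0)=n\quad\text{in }(-\infty,a),\qquad w_n(0)=w_0\quad\text{in }I
\qquad(n\in\mathbb N),
\]
and $w_n\le w_{n+1}$ by Theorem~\ref{cmp}. For every bounded open interval
$J\subseteq I'$, every $k\in\R$ and $0\le s\le t\le T$ we have
\begin{gather}
\Big|\int_Jw_n(t)\,dx-\int_Jw_n(s)\,dx\Big|\le2M(t-s),\label{mass}\\
\int_J[w_n(t)-k]_-\,dx\le\int_J[w_n(s)-k]_-\,dx+4M(t-s).\label{mass-}
\end{gather}
To see this, test the equation and \eqref{ED} with $\alpha(x)\beta(t)$, where
$\alpha\in C^1_c(J)$, $0\le\alpha\le1$ and $\|\alpha'\|_{L^1}\le2$. Use $|H|\le M$
and $|q_-|\le2M$, then let $\beta\to\chi_{(s,t)}$ and $\alpha\to\chi_J$.

\smallskip
\noindent\emph{To the right of $a$.} Let $J\subseteq I$. The functions
$m_n(t):=\int_Jw_n(t)\,dx$ increase with $n$, have the same value at $t=0$, and are
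equi-Lipschitz by \eqref{mass}. So they converge uniformly in $[0,T]$. By
monotonicity,
\[
\|w_n(t)-w_l(t)\|_{L^1(J)}=|m_n(t)-m_l(t)|.
\]
Hence $w_n$ converges in $C([0,T];L^1_{loc}(\overline I))$ to a function $w$, which
satisfies $w(0)=w_0$ and $w_t+[H(w)]_x=0$ in $\mathcal D'(Q)$.

\smallskip
\noindent\emph{To the left of $a$.} Let $J\subseteq(-\infty,a)$. Taking $k=n$ and
$s=0$ in \eqref{mass-} gives
\[
\int_0^T\!\!\int_J[n-w_n]_+\,dxdt\le2MT^2.
\]
By Fatou's lemma $\liminf_n[n-w_n]_+<\infty$ a.e., so the monotone sequence $w_n$
tends to $+\infty$ a.e.\ in $J\times(0,T)$. For fixed $k$ we have
$[w_n-k]_-\le[w_1-k]_-$, so dominated convergence and \eqref{qb} give
\begin{equation}\label{left}
[w_n-k]_-\to0,\qquad q_-(w_n,k)\to0\qquad\text{in }L^1(J\times(0,T)).
\end{equation}

\smallskip
It remains to check \eqref{ED} for $w$. If $\zeta\in\T_-(I)=\T_-(I')$, write
\eqref{ED} for $w_n$ on $I'$, with the sign $-$, and let $n\to\infty$. The integral
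over $\{x<a\}$ tends to zero by \eqref{left}, and what remains is the required
inequality. If $\zeta\in\T_+(I)$, then $\zeta$ vanishes near $x=a$, so
$\zeta\chi_{\{x>a\}}\in\T_+(I')$. We use this test function for $w_n$, with the sign
$+$, and again let $n\to\infty$.
\end{proof}

\section{Well-posedness of problem $(CL)$}\label{cleu}

\begin{proof}[Proof of Theorem \ref{main}]
Call $u$ \emph{admissible} in a time interval if it is an entropy solution there
and satisfies the compatibility condition at all its initial Dirac masses. We argue
by induction on $p$, for all $T$ at once. If $p=0$, entropy solutions have no
singular part by Lemma~\ref{recl}, and the assertion follows from Theorems
\ref{cmp} and \ref{ecs} with $I=\R$. Let $p\ge1$.

\smallskip
\noindent\emph{Step 1: construction.} In each component $I$ of $\R\setminus F$ solve
$(D)$ with $\partial_\pm I:=\partial I\cap F_\pm$ and initial data $u_{0r}$. Together
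these solutions form a function $w\in C([0,T];L^1_{loc}(\R))$. Set
$\Phi(x,t):=\int_0^tH(w(x,s))\,ds$. For every $t$, the equation for $w$ gives
$\Phi_x(\cdot,t)=u_{0r}-w(t)$ in $\mathcal D'(\R\setminus F)$. The right-hand side
belongs to $L^1_{loc}(\R)$, so $\Phi(\cdot,t)$ is locally absolutely continuous
except for jumps at the points of $F$. Taking the derivative in $\mathcal D'(\R)$,
we may therefore write
\begin{equation}\label{ubar}
\bar u(t):=u_0-\Phi_x(\cdot,t)=w(t)+\sum_{j=1}^p\bar C_j(t)\,\delta_{x_j}.
\end{equation}
If $\alpha\in C^\infty_c(\R)$ equals $1$ at $x_j$ and $0$ at the other points of
$F$, then
\[
\bar C_j(t)=c_j+\int_\R\big\{(u_{0r}-w(t))\,\alpha+\Phi(\cdot,t)\,\alpha'\big\}\,dx,
\]
so $\bar C_j$ is continuous. Thus $\bar u\in C([0,T];\M(\R))$ and $\bar u(0)=u_0$.
Moreover $\bar u$ satisfies \eqref{eq}, because $\Phi_t=H(w)=H(\bar u_r)$. Let
$\tau>0$ be the first time at which some $\bar C_j$ vanishes, or $\tau:=T$ if there
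is none.

\smallskip
\noindent\emph{Step 2: $\bar u$ is admissible in $[0,\tau]$.} For $t\le\tau$ the
measure $\bar u_s^\pm(t)$ is concentrated on $F_\pm$. Hence, summing \eqref{ED} over
the components $I$, we obtain \eqref{ineq} with the sign $+$ in
$(\R\setminus F_+)\times(0,\tau)$, and with the sign $-$ in
$(\R\setminus F_-)\times(0,\tau)$. These two open sets cover $\R\times(0,\tau)$, and
by Remark~\ref{same} the two inequalities concern the same distribution. So $\bar u$
is an entropy solution in $[0,\tau]$. The compatibility conditions hold by
Remark~\ref{dict}.

\smallskip
\noindent\emph{Step 3: if $u$ is admissible in $[0,T]$ and $u(0)=u_0$, then
$u=\bar u$ in $[0,\tau]$.} Let $\sigma:=\min_jt_j$, where the times $t_j$ refer to
$u$. By Lemma~\ref{recl}, $u_s$ vanishes outside $F$. By \eqref{eq}-\eqref{comp} and
Remark~\ref{dict}, $u_r$ then solves in each $I\times(0,\sigma)$ the same problem
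$(D)$ as $w$. Theorem~\ref{cmp} gives $u_r=w$ for $t\le\sigma$, and integrating
\eqref{eq} in time gives $u=\bar u$ in $[0,\sigma]$. Either $\sigma=T$, or
$\bar C_j(\sigma)=C_j(\sigma)=0$ for some $j$. In both cases $\sigma\ge\tau$.

\smallskip
\noindent\emph{Step 4: continuation.} If $\tau=T$ the proof is complete. Otherwise
$\bar u(\tau)$ has fewer than $p$ Dirac masses, and by the induction hypothesis it
is the initial value of exactly one admissible solution in $[\tau,T]$. In view of
Step 3, it suffices to show that a map $u\in C([0,T];\M(\R))$ which equals $\bar u$
in $[0,\tau]$ is admissible in $[0,T]$ if and only if it is admissible in
$[\tau,T]$.

The ``only if'' part follows by restriction: by Lemma~\ref{recl} the masses of
$u(\tau)$ are those with $t_j>\tau$, and they have kept their signs. For the
converse, let $\gamma:\R\to[0,1]$ be smooth, equal to $0$ near the origin and to $1$
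outside $(-1,1)$, and set $\gamma_h(t):=\gamma((t-\tau)/h)$. By Step 2 and the
assumption on $u$, we may test \eqref{eq} and \eqref{ineq} with $\gamma_h\zeta$ for
any nonnegative $\zeta\in C_c^\infty(S)$. The term containing $\gamma_h'$ has the form
$\int\gamma_h'(t)m(t)\,dt$ with $m$ continuous, so it tends to
$m(\tau)\int\gamma'=0$ as $h\to0^+$. Hence $u$ is an entropy solution in $[0,T]$,
and in particular the limits in \eqref{comp} exist. Likewise \eqref{comp} holds with
$\gamma_h\beta$ in place of $\beta$. By \eqref{qb} this substitution changes the
integrals in \eqref{comp} by at most $4Mh\|\beta\|_\infty$, uniformly in $x$.
Letting $h\to0^+$ gives \eqref{comp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLN} C. Bardos, A. Y. le Roux and J.-C. N\'ed\'elec,
\emph{First order quasilinear equations with boundary conditions},
Comm. Partial Differential Equations \textbf{4} (1979), 1017--1034.

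\bibitem{BSTT1} M. Bertsch, F. Smarrazzo, A. Terracina and A. Tesei,
\emph{Radon measure-valued solutions of first order scalar conservation laws},
Adv. Nonlinear Anal. \textbf{9} (2020), 65--107.

\bibitem{BSTT2} M. Bertsch, F. Smarrazzo, A. Terracina and A. Tesei,
\emph{A uniqueness criterion for measure-valued solutions of scalar hyperbolic
conservation laws}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{30}
(2019), 137--168; arXiv:1803.09999.

\bibitem{BSTT3} M. Bertsch, F. Smarrazzo, A. Terracina and A. Tesei,
\emph{Signed Radon measure-valued solutions of flux saturated scalar conservation
laws}, Discrete Contin. Dyn. Syst. \textbf{40} (2020), 3143--3169; arXiv:1906.06230.

\bibitem{BSTT4} M. Bertsch, F. Smarrazzo, A. Terracina and A. Tesei,
\emph{Discontinuous solutions of Hamilton-Jacobi equations versus Radon
measure-valued solutions of scalar conservation laws: disappearance of
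singularities}, J. Dynam. Differential Equations \textbf{35} (2023), 455--491;
arXiv:2007.15856.

\bibitem{BSTT5} M. Bertsch, F. Smarrazzo, A. Terracina and A. Tesei,
\emph{Measure-valued solutions of scalar hyperbolic conservation laws},
Parts 1 and 2, Nonlinear Anal. (2024, 2025).

\bibitem{B} A. Bressan, \emph{Hyperbolic Systems of Conservation Laws. The
One-Dimensional Cauchy Problem}, Oxford University Press, 2000.

\bibitem{C} J. Carrillo, \emph{Entropy solutions for nonlinear degenerate problems},
Arch. Ration. Mech. Anal. \textbf{147} (1999), 269--361.

\bibitem{CV} E. Chasseigne and J. L. V\'azquez, \emph{Theory of extended solutions
for fast-diffusion equations in optimal classes of data. Radiation from
singularities}, Arch. Ration. Mech. Anal. \textbf{164} (2002), 133--187.

\bibitem{DS} F. Demengel and D. Serre, \emph{Nonvanishing singular parts of measure
valued solutions for scalar hyperbolic equations},
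Comm. Partial Differential Equations \textbf{16} (1991), 221--254.

\bibitem{DL} F. Dubois and P. LeFloch, \emph{Boundary conditions for nonlinear
hyperbolic systems of conservation laws},
J. Differential Equations \textbf{71} (1988), 93--122.

\bibitem{K} S. N. Kru\v zkov, \emph{First order quasilinear equations in several
independent variables}, Math. USSR-Sb. \textbf{10} (1970), 217--243.

\bibitem{O} F. Otto, \emph{Initial-boundary value problem for a scalar conservation
law}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 729--734.

\bibitem{Te} A. Terracina, \emph{Comparison properties for scalar conservation laws
with boundary conditions}, Nonlinear Anal. \textbf{28} (1997), 633--653.

\bibitem{V} J. Vovelle, \emph{Convergence of finite volume monotone schemes for
scalar conservation laws on bounded domains},
Numer. Math. \textbf{90} (2002), 563--596.

\end{thebibliography}

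\end{document}
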